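\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}

\title{\textbf{A short proof of the finiteness theorem for Shilla distance-regular graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koolen and Park proved that, for each $b\geq 2$, only finitely many Shilla distance-regular graphs have valency $k=ba_3$. Their argument gives $k<4b^{10}$. We give a short, self-contained proof that uses neither Biggs' multiplicity formula nor Godsil's valency bound, and that has no case distinction. One further count improves the bound to $k<8b^8$.

\bigskip
\noindent\textbf{Key Words:} distance-regular graph; Shilla graph; valency bound

\noindent\textbf{Mathematics Subject Classification:} 05E30
\end{abstract}

\section{Introduction}

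This note concerns Shilla graphs, the distance-regular graphs of diameter 3 that have the intersection number $a_3$ as their second largest eigenvalue. (Section 2 explains the terminology.) Koolen and Park \cite{kp} introduced them, observed that $b=k/a_3$ is an integer, where $k$ is the valency, and proved that each value of $b$ occurs for only finitely many Shilla graphs \cite[Theorem 9]{kp}. Their proof yields $k<4b^{10}$. They also obtained $k<b^5(b+1)^2$ for the graphs that are not $Q$-polynomial with respect to $a_3$ \cite[Lemma 14]{kp}, and determined the possible intersection arrays for $b\leq 3$. Larger values of $b$ are studied in, for example, \cite{mb}. We know of no other proof of the finiteness theorem.

The proof in \cite{kp} sets the small valencies aside and bounds the number of vertices by a count involving a co-clique. It then quotes two theorems: Biggs' formula \cite[Theorem 4.1.4]{bcn}, to bound the multiplicity of $a_3$, and Godsil's theorem \cite{god}, \cite[Theorem 5.3.2]{bcn}, to bound $k$ in terms of this multiplicity.

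In Theorem~\ref{main} we keep the co-clique count and the order of the steps, both due to Koolen and Park. The simplification is that the case distinction and both quoted theorems disappear. We put the count in the form $a_3+1\leq b^2c_2$, which holds for every valency. The trace of the squared adjacency matrix then bounds the multiplicity. Finally, the valency is bounded because, among the neighbors of a vertex, each one is singled out by a product of two eigenvectors. These devices are classical. Koolen and Bang \cite[Section 3]{kb} use traces for a similar purpose. The use of products is the polynomial method for sets with few distances \cite{koo,dgs}, and the bound for such sets also lies behind Godsil's theorem.

In Theorem~\ref{better} we lower the general bound to $k<8b^8$, which appears to be new. This improvement is not needed for finiteness.

Section 2 fixes the notation, Section 3 contains the whole proof of the finiteness theorem, and Section 4 gives the improved bound.

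\section{Definitions and preliminaries}

Let $\Gamma$ be a finite connected simple graph with $n$ vertices, adjacency matrix $A$, distance function $d$ and diameter $D$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\Gamma(x)=\Gamma_1(x)$. A \emph{clique} is a set of pairwise adjacent vertices, and a \emph{co-clique} is a set of pairwise non-adjacent vertices. The eigenvalues and eigenvectors of $\Gamma$ are those of $A$, and we regard eigenvectors as real functions on the vertices.

The graph $\Gamma$ is \emph{distance-regular} if, whenever $d(y,z)=i$, the numbers $c_i$, $a_i$ and $b_i$ of neighbors of $y$ in $\Gamma_{i-1}(z)$, $\Gamma_i(z)$ and $\Gamma_{i+1}(z)$ depend only on $i$. In that case $\Gamma$ is regular with valency $k=b_0=c_i+a_i+b_i$. Counting the edges between $\Gamma_i(x)$ and $\Gamma_{i+1}(x)$ shows that the numbers $k_i=|\Gamma_i(x)|$ satisfy $k_{i+1}=k_ib_i/c_{i+1}$ for $0\leq i<D$.

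Suppose that $\Gamma$ is distance-regular and that $E$ is a matrix whose entries $E_{yz}=e_{d(y,z)}$ depend only on the distance. Then
\begin{equation}\label{rec}
(AE)_{yz}=c_ie_{i-1}+a_ie_i+b_ie_{i+1},\qquad\text{where } i=d(y,z),
\end{equation}
and terms with an index outside $\{0,\dots,D\}$ are omitted. By induction, the entries of every polynomial in $A$ depend only on the distance. In particular, this holds for the orthogonal projection onto an eigenspace of $A$.

\section{Shilla distance-regular graphs}

From now on $\Gamma$ is a Shilla graph. We write $a=a_3$, and let $U$ be the eigenspace of the eigenvalue $a$ and $m=\dim U$. We begin with the values of certain eigenvectors (compare \cite[Theorem 7]{kp}).

\begin{lemma}\label{vec}
The integer $b=a-a_1$ satisfies $k=ab$ and $b\geq2$. For every vertex $y$ there is an $f_y\in U$ that takes the value $b$ at $y$, the value $1$ on $\Gamma(y)$ and the value $0$ on $\Gamma_2(y)$.
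\end{lemma}

\begin{proof}
Let $E$ be the orthogonal projection onto $U$, with entries $e_{d(y,z)}$. As $AE=aE$, the cases $i=3,1,0$ of \eqref{rec} give, in this order,
\[
e_2=0,\qquad e_0=(a-a_1)e_1,\qquad ke_1=ae_0 .
\]
Since $ne_0=\tr E>0$, we have $e_1\neq0$. Hence $k=ab$, and $b\geq2$ because $k=a+c_3>a$. Take for $f_y$ the column of $E/e_1$ indexed by $y$.
\end{proof}

It follows that $b_1=k-1-a_1=(b-1)(a+1)$ and $c_3=k-a=(b-1)a$.

\begin{theorem}\label{main}
A Shilla graph with parameter $b$ has valency $k<2b^{10}$. In particular, for each $b\geq2$ there are only finitely many such graphs.
\end{theorem}

\begin{proof}
Fix a vertex $x$, and put $\gamma=(a+1)/c_2$.

\medskip\noindent\emph{Step 1: $\gamma\leq b^2$.}
For $y\in\Gamma(x)$, let $N(y)$ consist of $y$ and its neighbors in $\Gamma(x)$, so that $|N(y)|=a-b+1<a$. The sets $N(y)$ belonging to a maximal co-clique in $\Gamma(x)$ cover all $ab$ vertices of $\Gamma(x)$, so this co-clique has more than $b$ vertices. Any two of these sets share at most $c_2-1$ vertices, because $x$ is one of the $c_2$ common neighbors. Thus, whenever $\Gamma(x)$ contains a co-clique of size $s$,
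\begin{equation}\label{count}
ab\geq s(a-b+1)-\binom{s}{2}(c_2-1).
\end{equation}
Taking $s=b+1$ and using $\binom{b+1}{2}\leq b^2$, we get $a+1\leq b^2c_2$.

\medskip\noindent\emph{Step 2: $m+1<2b^5$.}
We have $k_2=kb_1/c_2=(b-1)\gamma k$ and $k_3=k_2b_2/c_3=b\gamma b_2<b\gamma k$. Since $ma^2\leq\tr A^2=nk$ and $n=1+k+k_2+k_3$,
\begin{equation}\label{mult}
m\leq b^2\,\frac nk<b^2\bigl(2+(2b-1)\gamma\bigr).
\end{equation}
By Step 1, the right-hand side is at most $2b^5-b^4+2b^2<2b^5-1$.

\medskip\noindent\emph{Step 3: $k\leq m(m+1)/2$.}
Let $y\in\Gamma(x)$. On $\Gamma(x)$, the function $f_x$ is identically $1$, while $f_y$ is $b$ at $y$ and is $0$ or $1$ elsewhere. So the pointwise product
\[
f_y\,(f_y-f_x)
\]
is non-zero at $y$ and zero at every other vertex of $\Gamma(x)$. These $k$ products are therefore linearly independent. They all lie in the span of the $m(m+1)/2$ products $g_ig_j$ $(i\leq j)$, where $g_1,\dots,g_m$ is a basis of $U$.

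\medskip
Steps 2 and 3 give $k<2b^{10}$. As $n\leq 1+k+k^2+k^3$, only finitely many graphs remain.
\end{proof}

\noindent\textbf{Remark}: Godsil's theorem would give $k\leq (m-1)(m+2)/2$, which is smaller than the bound in Step 3 by just $1$.

\section{An improved valency bound}

The eigenvectors $f_y$ also show that cliques are small. When $k$ is large, this forces a co-clique of size $2b$ in $\Gamma(x)$, and we can apply \eqref{count} a second time. The exchange argument below is a standard one, going back to Bose's work on claws and cliques \cite{bose}.

\begin{theorem}\label{better}
A Shilla graph with parameter $b$ has valency $k<8b^8$.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. If $a<(2b-1)m$, then $k=ab<4b^7$ by Step 2. So assume that $a\geq(2b-1)m$.

Let $C$ be a co-clique of maximum size in $\Gamma(x)$. For $y\in C$, let $P_y$ be the set of vertices of $N(y)$ that lie in no $N(y')$ with $y'\in C\setminus\{y\}$. Then $P_y$ is a clique, since two non-adjacent vertices of $P_y$ could replace $y$ in $C$ and give a larger co-clique. The matrix $(f_z(w))_{z,w\in P_y}$ thus equals $(b-1)I+J$, where $J$ is the all-ones matrix. It is non-singular, so the $f_z$ with $z\in P_y$ are linearly independent, and $|P_y|\leq m$.

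Every vertex of $\Gamma(x)$ lies in at least one of the sets $N(y)$ with $y\in C$, and all but at most $|C|m$ of them lie in at least two. Hence $|C|(a-b+1)\geq 2ab-|C|m$, and so
\[
|C|>\frac{2ab}{a+m}\geq 2b-1 .
\]
We may therefore take $s=2b$ in \eqref{count}. After division by $b$, this gives $a+1\leq(2b-1)c_2$, that is, $\gamma\leq 2b-1$. Now \eqref{mult} yields
\[
m<4b^4-4b^3+3b^2<4b^4-1,
\]
and Step 3 gives $k<8b^8$.
\end{proof}

\end{document}
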